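\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}

\title[Uniformization under integrable trace-free Ricci curvature]
{Uniformization of conformally flat manifolds with $L^{\frac n2}$ integrable
trace-free Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a complete, simply connected, locally conformally flat manifold of
dimension $n\geq3$ with trace-free Ricci curvature in $L^{\frac n2}$ is conformal
to the sphere with finitely many points and round balls removed, and that it is
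conformal to a space form when the norm is small. Nothing is assumed about the
scalar curvature.
\end{abstract}
\maketitle

\section{Introduction}

By the uniformization theorem, a simply connected surface is conformal to the
sphere, the plane or the disc. In dimension $n\geq3$, Kuiper \cite{K} showed that
a simply connected, locally conformally flat manifold $(X,g)$ has a conformal
immersion into $\Sn$, the developing map, and that this map is a diffeomorphism
when $X$ is closed.

For open manifolds completeness alone gives no information, since every conformal
class contains a complete metric. The tensor which measures how far $(X,g)$ is
from a space form is the trace-free Ricci curvature $E_g=Ric_g-\frac1nR_gg$, and
its scale invariant energy is
$$
\cE(g)=\int_X|E_g|^{\frac n2}dV_g .
$$
On a surface $\cE$ vanishes identically. For $n\geq3$ one is led to ask which
conformal classes contain a complete metric of finite energy, and which contain
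one of small energy.

The known results on the conformal type of $(X,g)$ all involve the scalar
curvature. Schoen and Yau \cite{SY} studied the injectivity of the developing map
when $R_g\geq0$, and the case $Ric_g\geq0$ was classified in \cite{Z,CH2}. For
small energy, the work of Pigola, Rigoli and Setti \cite{PRS}, Xu and Zhao
\cite{XZ}, Fu and Peng \cite{FP}, and Fu and Xiao \cite{FX} gives the following.

\begin{thm}[\cite{PRS,XZ,FP,FX}]\label{old.gap}
Let $(X,g)$ be a complete, simply connected, locally conformally flat manifold of
dimension $n\geq3$ with constant scalar curvature. Assume that $R_g\geq0$ or that
$n\geq6$. If $\cE(g)$ is less than an explicit dimensional constant, then $(X,g)$
is a space form.
\end{thm}

The proofs use a Bochner formula for $E_g$. They leave out the case $R_g<0$,
$3\leq n\leq5$; for $n=5$ there is a result in \cite{FX} under an additional
integrability assumption.

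Finite energy has been studied in connection with Huber's theorem \cite{Hu}; see
\cite{CQY,CH,MQ}, and \cite{LW,T} for the case $R_g\in L^{\frac n2}$. The result
closest to ours requires the integrability of the whole Ricci tensor.

\begin{thm}[Chen--Li \cite{CL}]\label{old.huber}
If a domain of a closed Riemannian manifold of dimension $n\geq3$ carries a
complete conformal metric $g$ with $Ric_g\in L^{\frac n2}$, then its complement
is finite.
\end{thm}

This hypothesis excludes hyperbolic space, which has $\cE=0$. We answer both of
the questions above, in all dimensions $n\geq 3$ and with no condition on $R_g$.
All manifolds are smooth and connected.

\begin{thm}\label{main}
Let $(X,g)$ be a complete manifold of dimension $n\geq3$ with $\cE(g)<\infty$, and
let $\Phi:X\to\Sn$ be a conformal immersion. Then $\Phi$ is injective and
$$
\Phi(X)=\Sn\setminus(K_1\cup\cdots\cup K_m),\qquad 0\leq m<\infty,
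$$
where the $K_i$ are pairwise disjoint, and each is a point or a closed round ball.
Conversely, every such domain carries a complete conformal metric with
$\cE<\infty$.
\end{thm}

\begin{thm}\label{gap}
For each $n\geq3$ there is $\ep(n)>0$ such that every complete, simply connected,
locally conformally flat $n$-manifold with $\cE(g)<\ep(n)$ is conformal to $\Sn$,
$\R^n$ or $\mathbb{H}^n$. If in addition $R_g$ is constant, then $g$ has constant
sectional curvature.
\end{thm}

In particular, Theorem \ref{old.gap} extends to the missing dimensions, although
our constant is not explicit.

Theorem \ref{main} follows from a regularity theorem for the conformal boundary,
in which the target need not be conformally flat.

\begin{thm}\label{boundary}
Let $(X,g)$ be a complete manifold of dimension $n\geq3$ with $\cE(g)<\infty$, and
let $\Phi$ be a conformal immersion of $X$ into a closed $n$-manifold $(M,g_0)$.
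Then the metric completion $\hat X$ of $(X,\Phi^*g_0)$ is a smooth Riemannian
manifold with totally umbilic, possibly empty, boundary. The map $\Phi$ extends to
an isometric immersion of $\hat X$, and $X$ is the interior of $\hat X$ with a
closed discrete subset of $\hat X$ removed. If the negative part $R_g^-$ of the
scalar curvature is in $L^{\frac n2}(X,g)$, then $\partial\hat X=\emptyset$.
\end{thm}

For domains this gives the following extension of Theorem \ref{old.huber}.

\begin{cor}\label{domain}
A domain $\Omega$ of a closed manifold $(M^n,g_0)$, $n\geq3$, carries a complete
conformal metric $g$ with $\cE(g)<\infty$ if and only if $(\Omega,g_0)$ is the
interior of a compact Riemannian manifold with totally umbilic boundary, with
finitely many points removed. If moreover $R_g^-\in L^{\frac n2}(\Omega,g)$, then
$M\setminus\Omega$ is finite.
\end{cor}

The exponent cannot be raised. If $\Omega$ is any proper subdomain of $M$ and
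$\tilde d$ is a regularized distance to $\partial\Omega$, then $g=e^{2/\tilde d}g_0$
is complete, and \eqref{E} below shows that $E_g\in L^s(\Omega,g)$ for all
$s>\frac n2$. For an Einstein metric $\rho^{-2}g_0$ with $\rho$ smooth on all of
$M$, the alternative between isolated zeros and umbilic hypersurfaces is known
from the theory of almost Einstein manifolds \cite{Go}. Here neither the boundary
nor the behavior of $\rho$ near it is assumed to be regular.

We now describe the proof. Write $\Phi^*g_0=\rho^2g$. Near the boundary, $\rho$ is
close at every scale to a polynomial $Q=c+b\cdot x+a|x|^2$. If $Q$ is not small at
a boundary point, then the same is true at all smaller scales, and the point is at
finite distance. This way of passing completeness to a blow-up limit is due to
Chen and Li \cite[Section 3]{CL}, who used it for Ricci flat limits. We need a
version for Einstein limits with an error linear in $\|E_g\|_{L^{n/2}}$, and the
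scalar curvature equation is not available to prove it. It implies that the
boundary consists of isolated points and of pieces which are almost flat at small
scales.

To show that the latter pieces are smooth, we measure their distance from spheres
by a variant of the $\beta$-numbers of Jones \cite{J}. At each scale the
$\ell^{n/2}$ norm of these numbers is controlled by the energy. On the other hand,
since $\frac n2<n-1$, this norm must grow geometrically as the scale decreases,
unless the boundary is umbilic.

Section 2 contains the notation and the local estimates. In Section 3 we classify
the blow-up limits. The theorems are proved in Section 4.

\section{Preliminaries}

\subsection{Notations}
We put $p=\frac n2$. Euclidean balls are denoted by $B_r(x)$, with $B_r=B_r(0)$,
and $\fint$ is the average. Unless stated otherwise, $C$ depends only on $n$ and
$(M,g_0)$; further dependence is shown by a subscript.

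Let $\Phi:(X,g)\to(M,g_0)$ be as in Theorem \ref{boundary}, and write
$h=\Phi^*g_0=\rho^2g$. With $\mathring\nabla^2$ the trace-free Hessian of $h$,
\begin{align}
E_g&=E_h+(n-2)\rho^{-1}\mathring\nabla^2\rho,\label{E}\\
\rho^{-2}R_g&=R_h+2(n-1)\rho^{-1}\Delta_h\rho-n(n-1)\rho^{-2}|\nabla\rho|_h^2.
\label{R}
\end{align}
We use the measures
$$
\mu=|E_g|_g^pdV_g=|E_g|_h^pdV_h,\qquad \tilde\mu=(|E_g|_h+|E_h|_h)^pdV_h .
$$
They do not change when $h$ or $\rho$ is multiplied by a positive constant.

Lengths, geodesics and the distance $d$ refer to $h$, and $\cB(w,r)$ is an open
ball of $\hat X$. The map $\Phi$ extends to a $1$-Lipschitz map on $\hat X$. Put
$$
\Gamma=\hat X\setminus X,\qquad \de=d(\cdot,\Gamma).
$$
We assume $\Gamma\neq\emptyset$, since otherwise Theorem \ref{boundary} is
trivial. The following facts are standard.
\begin{itemize}
\item A path of finite length in $M$ starting at $\Phi(z)$, $z\in X$, can be
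lifted from $z$ until the lift converges to a point of $\Gamma$.
\item If $\de(z)$ is less than the injectivity radius of $M$, then $\Phi$ maps
$\cB(z,\de(z))$ diffeomorphically onto a geodesic ball, and some geodesic of
length $\de(z)$ from $z$ ends in $\Gamma$. We call its endpoint a \emph{foot} of
$z$, and its initial unit vector a \emph{foot direction}.
\item Since $g$ is complete, a path in $X$ which converges to a point of $\Gamma$
has infinite $g$-length.
\end{itemize}

For $w\in\hat X$ and small $r$, the \emph{coordinates at $(w,r)$} are
$x=r^{-1}\exp_{\Phi(w)}^{-1}\circ\,\Phi$, where $T_{\Phi(w)}M$ is identified with
$\R^n$ by an orthonormal frame. They need not be injective on $X$. A \emph{lift}
of $K\subset\R^n$ is a continuous map $\psi:K\to X$ with $x\circ\psi=id$; we use
it to regard $\rho$, $\de$ and $\tilde\mu$ as defined on $K$. On bounded sets, the
coefficients $h_{ij}$ of $r^{-2}h$ are Euclidean up to $O(r^2)$ in $C^1$. If
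$d(w,w')\leq Lr$ and $L^{-1}\leq r'/r\leq L$, then on $B_L$ the change of
coordinates from $(w,r)$ to $(w',r')$ is within $C_Lr^2$ of a similarity in $C^3$.

\subsection{Conformal Einstein metrics}
By \eqref{E}, the metric $\rho^{-2}g_{euc}$ is Einstein exactly when the Euclidean
trace-free Hessian $\mathring D^2\rho$ vanishes. The solutions form the space
$$
\cQ=\{Q=c+b\cdot x+a|x|^2\},\qquad \|Q\|=|c|+|b|+|a| .
$$
If $Q\neq0$, its zero set is empty, a point, a sphere or a hyperplane, and in the
last two cases $Q$ changes sign across it. We need the following well-known
inequality of Korn type.

\begin{lem}\label{korn}
Let $m\geq2$, $1<q<\infty$ and $B_1\subset\R^m$. For each $f\in W^{2,q}(B_1)$
there is $Q=c+b\cdot x+a|x|^2$ such that
$\|f-Q\|_{W^{2,q}(B_1)}\leq C_{m,q}\|\mathring D^2f\|_{L^q(B_1)}$.
\end{lem}

\begin{proof}
We have $\partial_j\Delta f=\frac{m}{m-1}\sum_i\partial_i(\mathring D^2f)_{ij}$.
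Ne\v{c}as' inequality \cite{N} states that
$\|F-\fint F\|_{L^q(B_1)}\leq C\|DF\|_{W^{-1,q}(B_1)}$. Taking $F=\Delta f$ and
$2ma=\fint\Delta f$, we get
$\|D^2(f-a|x|^2)\|_{L^q}\leq C\|\mathring D^2f\|_{L^q}$. Now apply the Poincar\'e
inequality twice.
\end{proof}

Let $\cQ'\subset\cQ$ be the span of $1,x_1,\dots,x_{n-1},|x|^2$. It is invariant
under dilations and under translations along $H=\{x_n=0\}$, and restriction to $H$
is injective on it. Hence $\|P\|\leq C\sup_{H\cap B_1}|P|$ on $\cQ'$. Say that $F$
is \emph{$\sigma$-dense} in a set $D$ if each point of $D$ is within $\sigma$ of
$F$. It follows that for some $\sigma_0=\sigma_0(n)>0$,
\begin{equation}\label{norm}
\|P\|\leq C\sup_F|P|\quad\text{if $P\in\cQ'$ and $F$ is $\sigma_0$-dense in
$H\cap B_1$.}
\end{equation}

\subsection{$\ep$-regularity}
A ball $B=B_s(y)$ in some coordinates, together with a lift of its closure, is an
\emph{$\ep$-ball} if
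$$
|(h_{ij})-I|+s|Dh_{ij}|\leq\ep\ \text{ on }B,\qquad \tilde\mu(B)^{\frac1p}\leq\ep .
$$
Any ball contained in an $\ep$-ball is an $\ep$-ball. Fix $q=\frac{1+p}2\in(1,p)$.

\begin{lem}\label{approx}
There is $\ep_0>0$ such that on each $\ep$-ball $B=B_s(y)$ with $\ep\leq\ep_0$
there is a nonzero $Q=c+b\cdot(x-y)+a|x-y|^2$ with
$$
\|(\rho-Q)(y+s\,\cdot)\|_{W^{2,q}(B_1)}\leq
C\big(\tilde\mu(B)^{\frac1p}|c|+\ep m\big),\qquad m=|b|s+|a|s^2 .
$$
\end{lem}

We call $Q$ an \emph{approximation} of $\rho$ on $B$.

\begin{proof}
We may assume $B=B_1$. Put $e=\tilde\mu(B)^{1/p}\leq\ep$. By \eqref{E},
$$
|\mathring D^2\rho|\leq C(|E_g|_h+|E_h|_h)\rho+C\ep(|D^2\rho|+|D\rho|).
$$
Let $Q$ be given by Lemma \ref{korn} and put $T=\|\rho-Q\|_{W^{2,q}}<\infty$. As
$W^{2,q}\subset L^{q^*}$ with $\frac1{q^*}=\frac1q-\frac1p$, H\"older's inequality
gives
$$
T\leq Ce(|c|+m+T)+C\ep(m+T).
$$
For small $\ep_0$ we absorb $T$. Finally $Q\neq0$, since $\rho\neq0$.
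\end{proof}

The lemma gives no pointwise lower bound for $\rho$. The next one supplies what is
needed to estimate lengths.

\begin{lem}\label{inverse}
There is $\ep_1>0$ such that if $B_s(y)$ is an $\ep_1$-ball and
$\fint_{B_s(y)}|\rho-c|\leq\ep_1|c|$ for a constant $c$, then $c>0$ and
$$
\fint_{B_{s/2}(y)}\rho^{-1}\leq \frac Cc .
$$
\end{lem}

\begin{proof}
Since $\rho>0$, we have $c>0$. We may assume $c=1$ and $B_s(y)=B_1$. Fix
$x\in B_{1/2}$. For $j\geq1$, let $Q_j$ be an approximation on
$B^j=B_{2^{-j}}(x)$, with constants $c_j,m_j$ as in Lemma \ref{approx}, and put
$e_j=\tilde\mu(B^j)^{1/p}$. Since all norms on $\cQ$ are equivalent,
$|c_1-1|+m_1\leq C\ep_1$. Compare $Q_j$ and $Q_{j+1}$ on $B^{j+1}$. After
absorbing the error terms which involve $Q_{j+1}$, we get
$$
|c_{j+1}-c_j|\leq C(e_j|c_j|+\ep_1m_j),\qquad
m_{j+1}\leq\tfrac12m_j+C(e_j|c_j|+\ep_1m_j).
$$
Put $\lambda_j=m_j/c_j$. If $\ep_1$ is small, induction gives $c_j>0$,
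$\lambda_j\leq\frac14$ and
$$
\lambda_{j+1}\leq\tfrac34\lambda_j+Ce_j,\qquad
\log c_{j+1}\geq\log c_j-C(e_j+\lambda_j).
$$
Thus $\sum\lambda_j\leq1+C\sum e_j$. Since $\fint_{B^j}\rho\geq\frac12c_j$ and
$\rho$ is continuous,
$$
\rho(x)^{-1}\leq C\exp\Big(C\sum_je_j\Big).
$$
We estimate the sum by a maximal function, as in \cite{He}. Let
$$
\mathcal M(x)=\ep_1^{-p}\sup_{r\leq1/2}r^{-n}\tilde\mu(B_r(x)).
$$
Then $e_j\leq\ep_1\min\{1,4^{-j}\mathcal M^{1/p}\}$, so
$\sum e_j\leq C\ep_1(1+\log^+\mathcal M)$. For small $\ep_1$ this gives
$\rho^{-1}\leq C(1+\mathcal M)^{1/2}$. The weak type estimate
$|\{\mathcal M>\tau\}\cap B_{1/2}|\leq C/\tau$ finishes the proof.
\end{proof}

\section{Sequences converging to an Einstein metric}

In this section we show that near $\Gamma$ the manifold looks like the set
$\{Q>0\}$ for some $Q\in\cQ$.

Let $z\in X$, $t=\de(z)$, and use the coordinates at $(z,t)$. When $B_{1/2}$ is an
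$\ep_0$-ball, we take an approximation of $\rho$ on it and divide both functions
by its norm. The results are denoted by $\rho_z$ and $Q_z$, so $\|Q_z\|=1$.

For an integer $L\geq1$, an \emph{$L$-curve from $z$} is a path $\gamma:(0,1]\to X$
with
$$
\gamma(1)=z,\qquad |\gamma'|\leq Lt,\qquad \de(\gamma(s))\geq st/L .
$$
Its \emph{endpoint} is $\lim_{s\to0}\gamma(s)\in\hat X$.

\begin{prop}\label{vanish}
For each $L$ there is $\ep_L>0$ with the following property. Suppose that
$$
\ep:=\mu\big(\cB(z,(L+1)t)\big)^{\frac1p}+t^2\leq\ep_L,
$$
and let $\gamma$ be an $L$-curve from $z$ with endpoint $w$.
\begin{itemize}
\item[$(1)$] If $\de\geq t/L$ along $\gamma$, then
$\fint_{B_{1/(2L)}(x(w))}|\rho_z-Q_z|\leq C_L\ep$, where the ball is lifted
through $w$.
\item[$(2)$] If $w\in\Gamma$, then $|Q_z(x(w))|\leq C_L\ep$.
\end{itemize}
\end{prop}

\begin{proof}
Write $\rho$ for $\rho_z$, and let $x(s)=x(\gamma(s))$, so that $|x'|\leq2L$.

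(1) Take the balls $B_{1/(2L)}(x(s))$, lifted through $\gamma(s)$, where $s$ runs
over the multiples of $1/(16L^2)$ in $[0,1]$. They are $C_L\ep$-balls. Two
consecutive ones share a ball of half the radius, on which their lifts agree. By
Lemma \ref{approx}, their approximations differ by at most $C_L\ep$ times the norm
of either. As the number of balls depends only on $L$, (1) follows.

(2) Put
$$
\theta=1-\frac1{16L^2},\qquad s_j=\theta^j,\qquad r_j=\frac{s_j}{2L},\qquad
B^j=B_{r_j}(x(s_j)),
$$
and lift $B^j$ through $\gamma(s_j)$. These are $C_L\ep$-balls. For
$s\in[s_{j+1},s_j]$ we have $|x(s)-x(s_j)|\leq r_j/4$. So $B^j\cap B^{j+1}$
contains $\frac12B^j=B_{r_j/2}(x(s_j))$, and the two lifts agree on the
intersection. Let $Q_0=Q_z$, and for $j\geq1$ let $Q_j$ be an approximation on
$B^j$. We expand these polynomials at $x_*=x(w)$:
$$
Q_j=c_j+b_j\cdot(x-x_*)+a_j|x-x_*|^2,\qquad m_j=|b_j|s_j+|a_j|s_j^2 .
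$$
Since $|x(s_j)-x_*|\leq2Ls_j$, the norm $|c_j|+m_j$ is comparable with
$\fint_{\frac12B^j}|Q_j|$, with constants depending on $L$. Hence Lemma
\ref{approx} gives $A=A(L)$ such that
\begin{equation}\label{close}
\fint_{B^j}|\rho-Q_j|\leq A\ep(|c_j|+m_j)
\end{equation}
and
$$
|c_{j+1}-c_j|\leq A\ep(|c_j|+m_j),\qquad m_{j+1}\leq\theta m_j+A\ep(|c_j|+m_j).
$$

Choose $\Lambda=\Lambda(L)$ and then $\ep_L$ so that
$1-A\ep-A/\Lambda\geq\theta^{1/2}$. We claim that $|c_0|\leq\Lambda\ep m_0$. As
$c_0=Q_z(x_*)$ and $m_0\leq C_L$, this proves (2).

Suppose not, and put $\lambda_j=m_j/|c_j|$. Then $\lambda_0<1/(\Lambda\ep)$. If
$\ep_L$ is small, the inequality $\lambda_j\leq1/(\Lambda\ep)$ implies
$$
|c_{j+1}|\geq\theta^{\frac12}|c_j|,\qquad
\lambda_{j+1}\leq\theta^{\frac14}\lambda_j+2A\ep\leq\frac1{\Lambda\ep}.
$$
By induction these hold for all $j$. Thus $|c_j|\geq\theta^{j/2}|c_0|$ and
$\limsup\lambda_j\leq C_L\ep$. By \eqref{close}, Lemma \ref{inverse} applies on
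$B^j$ for all large $j$, say $j\geq j_0$, and
$$
\fint_{\frac12B^j}\rho^{-1}\leq C|c_0|^{-1}\theta^{-\frac j2}.
$$

For $|v|<1/(16L)$ consider the path $x(s)+sv$. It lies in $\frac12B^j$ when
$s\in[s_{j+1},s_j]$, so it lifts to a path $\gamma_v$ in $X$ which converges to
$w$. Up to a constant factor, the average over $v$ of the $g$-length of
$\gamma_v|_{(0,s_{j_0}]}$ is at most
$$
\sum_{j\geq j_0}s_j\fint_{\frac12B^j}\rho^{-1}
\leq C|c_0|^{-1}\sum_j\theta^{\frac j2}<\infty .
$$
So some $\gamma_v$ reaches $\Gamma$ with finite $g$-length, which contradicts
completeness.
\end{proof}

In the main result of this section the manifold may vary, while $(M,g_0)$ is fixed.

\begin{thm}\label{limit}
Let $\Phi_k:(X_k,g_k)\to(M,g_0)$ be conformal immersions of complete
$n$-manifolds, and let $z_k\in X_k$. Suppose that $t_k=\de(z_k)\to0$ and that
$\mu_k(\cB(z_k,Lt_k))\to0$ for every $L$. Use the coordinates at $(z_k,t_k)$, and
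pass to a subsequence along which $Q_{z_k}\to Q$. Put $U=\{Q>0\}$ and
$d_U=\mathrm{dist}(\cdot,\partial U)$. Then:
\begin{itemize}
\item[$(1)$] $U$ is a ball, a half-space, or the complement of a closed ball or of
a point. Moreover $0\in U$ and $d_U(0)=1$.
\item[$(2)$] Let $K\subset U$ be a compact convex set or a closed spherical shell,
with $0\in K$. For large $k$ it has a lift $\psi_k$ with $\psi_k(0)=z_k$, and
$t_k^{-1}\de\circ\psi_k\to d_U$ uniformly on $K$.
\item[$(3)$] If $x_k\to x$ in $K$ and $\xi_k$ is a foot of $\psi_k(x_k)$, then
every limit point of $x(\xi_k)$ is a point of $\partial U$ nearest to $x$.
\end{itemize}
\end{thm}

We call $U$ a \emph{model} of the sequence $z_k$.

\begin{proof}
Call $w_k\in X_k$ \emph{accessible} if, for some $L$, each $w_k$ is joined to
$z_k$ by a path of length at most $Lt_k$ on which $\de\geq t_k/L$. We allow $k$ to
run through a subsequence. By Proposition \ref{vanish}(1), $Q\geq0$ at every limit
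point of $x(w_k)$.

Let $w_k$ be accessible with feet $\xi_k$, and suppose that
$$
x(w_k)\to x,\qquad x(\xi_k)\to y,\qquad \de(w_k)/t_k\to\tau .
$$
Then $|x-y|=\tau>0$. The path from $z_k$ to $w_k$, followed by the geodesic to
$\xi_k$, is an $L'$-curve with $L'$ independent of $k$. So $Q(y)=0$ by Proposition
\ref{vanish}(2). Each point of $B_\tau(x)$ is the limit of the coordinates of an
accessible sequence, so $Q\geq0$ on $B_\tau(x)$. If $Z=\{Q=0\}$ is a point, it is
$y$. Otherwise $Q$ changes sign across $Z$. In both cases $Z$ misses $B_\tau(x)$,
and $Z=\partial U$. We conclude that
\begin{equation}\label{access}
x\in U,\qquad \tau=d_U(x),\qquad y\in\partial U,\qquad |x-y|=d_U(x).
\end{equation}
Taking $w_k=z_k$ proves (1).

Fix $K$, $\ell>0$ and $0<\sigma<\frac12\min_Kd_U$. For large $k$, every path in
$K$ from $0$ of length at most $\ell$ lifts from $z_k$, with
$|\de/t_k-d_U|<\sigma$ along the lift. Indeed, otherwise the first points where
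this difference equals $\sigma$ form an accessible sequence which violates
\eqref{access}. Since $n\geq3$, $K$ is simply connected, and two paths of bounded
length with the same endpoints are homotopic in $K$ through paths of bounded
length. So these lifts define $\psi_k$, and (2) holds. Finally, $\psi_k(x_k)$ is
accessible, and (3) follows from \eqref{access}.
\end{proof}

\section{Proofs of the main theorems}

We first fix $\Phi:(X,g)\to(M,g_0)$ with $\cE(g)<\infty$. Since $\mu$ is finite,
\begin{equation}\label{small}
\mu(\{\de\leq t\})\to0\quad\text{as }t\to0 .
\end{equation}
So Theorem \ref{limit} applies to every sequence in $X$ with $\de(z_k)\to0$. The
first lemma says that near $\Gamma$ the function $\de$ has no critical points in
the sense of Grove and Shiohama \cite{GS}.

\begin{lem}\label{flow}
No sequence in $X$ has a ball as a model. There are $t_0>0$, less than the
injectivity radius of $M$, and a smooth vector field $Y$ on $\{0<\de<t_0\}$ with
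$|Y|\leq1$, along whose flow $\de$ increases at a rate at least $\frac12$.
\end{lem}

\begin{proof}
We consider points at which $\de$ is less than the injectivity radius of $M$. Call
$z$ \emph{regular} if there is $v\in T_zX$ with $|v|<1$ and
$\langle v,u\rangle<-\frac12$ for all foot directions $u$ at $z$. A limit of foot
directions is a foot direction. So the regular points form an open set, and a
partition of unity gives a smooth field $Y$ of such vectors on it. By the first
variation formula, $\de$ increases along $Y$ at a rate at least $\frac12$.

Call $z$ \emph{central} if $\de\leq\frac34\de(z)$ on
$\partial\cB(z,\frac12\de(z))$. If a model is a ball, the lifts of its center are
central for large $k$. If the $z_k$ are not regular, then by Theorem
\ref{limit}(3) the origin has more than one nearest point in $\partial U$, and so
$U=B_1$. Hence there is a small $t_1<\sup\de$ such that each point with
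$\de\leq t_1$ is regular or central. It remains to show that there is no central
point $z$ with $\de(z)\leq t_0:=t_1/2$.

Suppose there is one. Let $t_*$ be the supremum of $\min_\alpha\de$ over all paths
$\alpha$ in $X$ from $z$ to $\{\de\geq t_1\}$. Each such path leaves
$\cB(z,\frac12\de(z))$, so $0<t_*\leq\frac34\de(z)$. The component $W$ of
$\{\de>0.9t_*\}$ which contains $z$ contains one of these paths, say $\alpha$.

There is no central point $w\in W$ with $\de(w)\leq1.2t_*$. Otherwise $W$ would
lie in $\cB(w,\frac12\de(w))$, where $\de\leq1.8t_*<t_1$. So $Y$ is defined on
$W\cap\{\de\leq1.2t_*\}$. Let $\chi$ be a cutoff function equal to $1$ on
$[0,1.1t_*]$ and to $0$ on $[1.15t_*,\infty)$. The forward flow of $\chi(\de)Y$ on
$W$ exists for all time, because it has bounded speed and does not decrease $\de$.
It fixes the endpoints of $\alpha$, and at time $t_*$ it has moved $\alpha$ into
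$\{\de\geq1.1t_*\}$. This contradicts the definition of $t_*$.
\end{proof}

Let $V$ be a component of $\{0<\de<t_0\}$, and put
$\Gamma_V=\overline V\cap\Gamma$. Two points of $X$ near a point of $\Gamma$ are
joined by a short path in $X$. So the sets $V\cup\Gamma_V$ are open in $\hat X$,
are pairwise disjoint, and cover $\Gamma$. Each flow line of $Y$ in $V$ meets each
level set $\Sigma_t=V\cap\{\de=t\}$, $0<t<t_0$, exactly once. Therefore $\Sigma_t$
is connected, and each point of $\Gamma_V$ is at distance at most $2t$ from it.

\begin{lem}\label{alternative}
One of the following holds.
\begin{itemize}
\item[$(a)$] $\Gamma_V$ is a single point $\xi$, and $\Phi$ maps $V$
diffeomorphically onto the punctured ball of radius $t_0$ about $\Phi(\xi)$.
\item[$(b)$] All models of sequences in $V$ are half-spaces. Moreover, for all
$L,\sigma>0$ there is $r_0>0$ such that, for $\xi\in\Gamma_V$ and $r\leq r_0$, the
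coordinates at $(\xi,r)$ can be rotated so that
\begin{equation}\label{flat}
\Big||x(w)-x(w')|-\frac{d(w,w')}r\Big|\leq\sigma,\qquad
\Big|x_n(w)-\frac{\de(w)}r\Big|\leq\sigma
\end{equation}
for $w,w'\in\cB(\xi,Lr)$, the set $x(\cB(\xi,Lr))$ is $\sigma$-dense in
$B_L\cap\{x_n\geq0\}$, and $x(\Gamma\cap\cB(\xi,Lr))$ is $\sigma$-dense in
$B_L\cap H$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{Case 1: some sequence $z_k\in V$ has as a model the complement of a closed
ball or of a point.} Lift the shell $K=\{\frac12\leq d_U\leq2\}\cap U$. For large
$k$, the connected set $\Sigma_{t_k}$ contains $z_k$ and misses
$\psi_k(\partial K)$. So it lies in $\psi_k(K)$ and has diameter $O(t_k)$. Hence
$\Gamma_V$ is a single point $\xi$. This point is the foot of every $w\in V$, so
$\de(w)=d_{g_0}(\Phi(w),\Phi(\xi))$. It follows that paths of finite length in the
punctured ball lift to $V$, and $\Phi|_V$ is a covering of the punctured ball.
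Since $n\geq3$, we get $(a)$.

\medskip
\emph{Case 2: all models are half-spaces.} It suffices to verify $(b)$ along a
subsequence of any given $\xi_k\in\Gamma_V$, $r_k\to0$. Choose
$z_k\in\Sigma_{r_k}$ with $d(z_k,\xi_k)\leq3r_k$. After a rigid motion of the
coordinates at $(z_k,r_k)$, the model is $\{x_n>0\}$ and $x(z_k)=e_n$. Fix
$\tau\in(0,\frac14)$ and lift $K=\{x_n\geq\tau,\ |x|\leq L+7\}$.

Let $w\in X\cap\cB(\xi_k,Lr_k)$. Join $z_k$ to $w$ by a path of length at most
$(L+4)r_k$, and push the part where $\de<2\tau r_k$ along $Y$ to
$\Sigma_{2\tau r_k}$. Points move by at most $4\tau r_k$. For large $k$ the new
path misses $\psi_k(\partial K)$, because $\de<2\tau r_k$ on the lift of the flat
face. So it stays in $\psi_k(K)$. Thus all of $\cB(\xi_k,Lr_k)$ is within
$4\tau r_k$ of $\psi_k(K)$.

On $\psi_k(K)$, both differences in \eqref{flat} tend to $0$. For the first one
this holds because $K$ is convex and $\Phi$ is $1$-Lipschitz. Hence on
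$\cB(\xi_k,Lr_k)$ they are at most $C\tau+o(1)$. The points of $\psi_k(K)$ and the
feet of the points of its flat face give the two density statements. Finally
$|x_n(\xi_k)|\leq C\tau+o(1)$, so we may move the center of the coordinates to
$\xi_k$. Taking $\tau$ small gives $(b)$.
\end{proof}

In the next two propositions $V$ is of type $(b)$. For $\xi\in\Gamma_V$ and small
$r$ we define, in the coordinates at $(\xi,r)$,
$$
\beta(\xi,r)=\min_{Q\in\cQ,\ \|Q\|=1}\ \sup_{\xi'\in\Gamma\cap\cB(\xi,r)}
|Q(x(\xi'))| .
$$

\begin{prop}\label{beta}
There is $r_1>0$ such that $\beta(\xi,r)\leq Cr^2$ for all $\xi\in\Gamma_V$ and
$r\leq r_1$.
\end{prop}

\begin{proof}
\emph{Step 1: there is $L_0=L_0(n)\geq6$ such that, for small $r$,}
\begin{equation}\label{step1}
\beta(\xi,r)^p\leq C\mu(\cB(\xi,L_0r))+Cr^{2p}.
\end{equation}
Fix $z_0\in\Sigma_r$ with $d(z_0,\xi)\leq3r$, and let
$\xi'\in\Gamma\cap\cB(\xi,r)$. For $j\geq1$ choose $z_j\in\Sigma_{2^{-j}r}$ with
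$d(z_j,\xi')\leq3\cdot2^{-j}r$. Apply $(b)$ at $(\xi',2^{-j}r)$ with $L=5$ and
$\sigma=\frac1{100}$. The segment from $x(z_j)$ to $x(z_{j+1})$ lies in
$\{x_n\geq\frac12-\sigma\}$. Divide it into pieces of length at most $\sigma$,
approximate the division points by points of $X$, and join these by geodesics.
This gives a path from $z_j$ to $z_{j+1}$ of length at most $C(n)2^{-j}r$, on
which $\de\geq2^{-j-2}r$. Together these paths form an $L'$-curve from $z_0$ with
endpoint $\xi'$, where $L'=L'(n)$. By Proposition \ref{vanish}(2),
$$
|Q_{z_0}(x(\xi'))|\leq C\mu\big(\cB(\xi,(L'+4)r)\big)^{\frac1p}+Cr^2
$$
in the coordinates at $(z_0,r)$. These differ from the coordinates at $(\xi,r)$ by
a bounded rigid motion, up to $O(r^2)$. This proves \eqref{step1}. In particular,
by \eqref{small}, $\beta(\xi,r)\to0$ uniformly in $\xi$ as $r\to0$.

\medskip
\emph{Step 2: let $N\geq2$, and let $r$ be small depending on $N$. There are
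points $\xi_i\in\Gamma\cap\cB(\xi,3r)$, whose coordinates at $(\xi,r)$ are
$\frac1{20N}$-separated, such that}
\begin{equation}\label{step2}
\beta(\xi,r)^p\leq CN^{p-(n-1)}\sum_i\beta(\xi_i,r/N)^p+C_Nr^{2p},
\end{equation}
\emph{with $C$ independent of $N$.}

Apply $(b)$ at $(\xi,r)$ with $L=5$, and with $\sigma$ such that $N\sigma$ is a
sufficiently small dimensional constant. Let $\{y_i\}$ be a maximal
$\frac1{10N}$-separated subset of $D=H\cap B_2$. It has at most $CN^{n-1}$ points.
Choose $\xi_i\in\Gamma\cap\cB(\xi,3r)$ with $|x(\xi_i)-y_i|\leq\sigma$, and put
$$
F_i=x(\Gamma\cap\cB(\xi,5r))\cap B_{3/(4N)}(y_i).
$$
By \eqref{flat}, $F_i\subset x(\Gamma\cap\cB(\xi_i,r/N))$ and $|x_n|\leq\sigma$ on
$F_i$. Also $F_i$ is $\sigma$-dense in $H\cap B_{1/(2N)}(y_i)$.

The coordinates at $(\xi_i,r/N)$ differ from $N(x-y_i)$ by a rigid motion which
moves the origin by at most $1$, up to an error $C_Nr^2$. So there is $Q_i\in\cQ$
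with $\|Q_i\|=1$ and
$$
|Q_i(N(x-y_i))|\leq\beta_i:=C\beta(\xi_i,r/N)+C_Nr^2\quad\text{on }F_i .
$$
Write $Q_i=\lambda x_n-P$ with $P\in\cQ'$. By \eqref{norm},
$\|P\|\leq C(\beta_i+N\sigma)\leq\frac12$, so $|\lambda|\geq\frac12$. Dividing by
$N\lambda$, we obtain $P_i\in\cQ'$ with
\begin{equation}\label{Pi}
|x_n-P_i(x)|\leq2\beta_i/N\quad\text{on }F_i .
\end{equation}

Write $i\sim j$ if $|y_i-y_j|\leq\frac2{5N}$. Each $i$ has at most $C$ such
neighbors; put $\beta_i^*=\max_{j\sim i}\beta_j$. If $i\sim j$, then $F_i\cap F_j$
is $\sigma$-dense in $H\cap B_{1/(4N)}(y_i)$. By \eqref{Pi} and \eqref{norm},
\begin{equation}\label{neighbors}
|D^l(P_i-P_j)|\leq CN^{l-1}\beta_i^*\quad\text{on }B_{1/N}(y_i),\qquad l=0,1,2 .
\end{equation}
Let $\{\chi_i\}$ be a partition of unity on $D$, with $\chi_i$ supported in
$D_i=D\cap B_{1/(5N)}(y_i)$ and $|D^l\chi_i|\leq CN^l$. Define $f=\sum\chi_iP_i$
on $D$. The restriction of $P_i$ to $H\cong\R^{n-1}$ has vanishing trace-free
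Hessian. So \eqref{neighbors} gives
$$
|f-P_i|\leq C\beta_i^*/N,\qquad|\mathring D^2f|\leq CN\beta_i^*\qquad
\text{on }D_i,
$$
and hence
$$
\|\mathring D^2f\|_{L^p(D)}\leq CS,\qquad
S:=N^{1-\frac{n-1}p}\Big(\sum_i\beta_i^p\Big)^{\frac1p}.
$$

We apply Lemma \ref{korn} in dimension $n-1\geq2$ with exponent $p$. Since
$2p>n-1$, we have $W^{2,p}(D)\subset C^0$, and we obtain $P\in\cQ'$ with
$|f-P|\leq CS$ on $D$. The inequality $2p>n-1$ also gives $\beta_i^*/N\leq S$. Thus
$|P_i-P|\leq CS$ on $D_i$. If $|y_i|\leq\frac32$, then $D_i$ is a whole disc, and
\eqref{norm} gives $|P_i-P|\leq CS$ on $B_{1/N}(y_i)$. The corresponding sets $F_i$
cover $x(\Gamma\cap\cB(\xi,r))$. By \eqref{Pi}, $|x_n-P|\leq CS$ on this set. As
$\|x_n-P\|\geq1$, we get $\beta(\xi,r)\leq CS$, which is \eqref{step2}.

\medskip
\emph{Step 3: the energy can be removed from \eqref{step1}.} Given $N$, let $r_1$
be so small that Steps 1 and 2 apply for $r\leq r_1$. Suppose that
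\begin{equation}\label{step3}
\beta(\xi,r)^p\leq A\mu(\cB(\xi,L_0r))+\Lambda r^{2p}\qquad
\text{for all }\xi\in\Gamma_V,\ r\leq r_1 .
\end{equation}
The balls $\cB(\xi_i,L_0r/N)$ lie in $\cB(\xi,L_0r)$. Their overlap is bounded
independently of $N$, since this is true of their images in $M$. Inserting
\eqref{step3} in \eqref{step2} gives
$$
\beta(\xi,r)^p\leq CN^{1-\frac n2}A\,\mu(\cB(\xi,L_0r))
+(CN^{-p}\Lambda+C_N)r^{2p}.
$$
Since $n\geq3$, we can fix $N$ with $CN^{1-n/2}\leq\frac12$ and
$CN^{-p}\leq\frac12$. By Step 1, \eqref{step3} holds for some $A$ and some
$\Lambda\geq2C_N$. We have just shown that it then holds with $A/2$ and the same
$\Lambda$. Iterating, it holds with $A=0$.
\end{proof}

\begin{prop}\label{smooth}
Near each point of $\Gamma_V$, the map $\Phi$ is a homeomorphism from $\hat X$
onto one closed side of a smooth totally umbilic hypersurface of $M$, and it maps
$\Gamma$ to that hypersurface.
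\end{prop}

\begin{proof}
Constants may now depend on $V$.

\medskip
\emph{Step 1: an osculating sphere.} Fix $\xi\in\Gamma_V$, and let $Q_r$ attain
$\beta(\xi,r)$. Use the frame given by $(b)$ at $(\xi,r)$, with $\sigma$ small.
The argument which led to \eqref{Pi} shows that $Q_r(x)$ and $Q_{r/2}(2x)$ are
multiples of polynomials $x_n-P$ and $x_n-P'$, with $P,P'\in\cQ'$ of small norm.
By Proposition \ref{beta} and \eqref{norm}, $\|P-P'\|\leq Cr^2$. We normalize
$$
Q_r=c_r+\nu_r\cdot x+ra_r|x|^2,\qquad|\nu_r|=1 .
$$
Then $|c_r|\leq Cr^2$, $|ra_r|\leq1$ and, with a suitable choice of signs,
$$
|\nu_r-\nu_{r/2}|\leq Cr^2,\qquad|a_r-a_{r/2}|\leq Cr .
$$
Fix a small $r_2$, independent of $\xi$. Along $r=2^{-j}r_2$ we obtain limits
$\nu(\xi)$ and $a(\xi)$, with $|a(\xi)|\leq C$, $|\nu_r-\nu(\xi)|\leq Cr^2$ and
$|a_r-a(\xi)|\leq Cr$. Let $\xi'\in\Gamma\cap\cB(\xi,r_2)$ and
$y=\exp_{\Phi(\xi)}^{-1}\Phi(\xi')$. Choose $r=2^{-j}r_2$ with
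$r/2\leq d(\xi,\xi')<r$. Then $|y|\geq r/4$ by \eqref{flat}, and Proposition
\ref{beta} gives
\begin{equation}\label{osc}
\big|\nu(\xi)\cdot y+a(\xi)|y|^2\big|\leq C|y|^3 .
\end{equation}

\medskip
\emph{Step 2: the boundary is a graph.} Fix $\xi_0\in\Gamma_V$, and let $w,w'$ be
close to $\xi_0$. If $d(w,w')<\de(w)$, then $\Phi$ preserves their distance.
Otherwise we apply \eqref{flat} with $r=d(w,w')$ at a point of $\Gamma$ nearest to
$w$, and find $d_{g_0}(\Phi(w),\Phi(w'))\geq\frac12d(w,w')$. So $\Phi$ is a
bi-Lipschitz embedding near $\xi_0$.

Take the coordinates at $(\xi_0,r)$ given by $(b)$, with $L=10$ and with
$\sigma,r$ small. Let $\xi\in\Gamma\cap\cB(\xi_0,4r)$. By \eqref{osc}, there is a
hyperplane through $x(\xi)$ whose distance from each point $x$ of
$x(\Gamma\cap\cB(\xi,8r))$ is at most $Cr|x-x(\xi)|$. By the density statement in
$(b)$, this hyperplane is almost parallel to $H$. Therefore
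$x(\Gamma\cap\cB(\xi_0,4r))$ lies in a Lipschitz graph over $H$.

Write $x=(x',x_n)$. For $|x'|<1$, the point $(x',1)$ is the image of a point of
$X\cap\cB(\xi_0,2r)$, since it is within $\sigma$ of the image of a point where
$\de\geq r/2$. Lift the vertical line downward from there. By \eqref{flat}, the
lift reaches $\Gamma$ at a height $\phi(x')\in[-\sigma,\sigma]$, and $\phi$ is
Lipschitz. In the same way, each point of $\cB(\xi_0,r/2)$ can be moved vertically
down to $\Gamma$, so it lies on or above the graph of $\phi$. Since $\Phi$ is an
embedding, $x$ identifies a neighborhood of $\xi_0$ with
$\{|x'|<1,\ \phi(x')\leq x_n<1\}$, and $\Gamma$ with the graph.

\medskip
\emph{Step 3: smoothness.} At each point $\xi$ of the graph, \eqref{osc} shows
that $\phi$ agrees, up to $C|x'-x'(\xi)|^3$, with the function whose graph is the
hypersurface $\exp_{\Phi(\xi)}\{\nu(\xi)\cdot y+a(\xi)|y|^2=0\}$. Near $x'(\xi)$
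these functions are uniformly bounded in $C^3$. So $\phi$ has a second order
Taylor expansion at every point, with a uniform cubic remainder. By the converse
of Taylor's theorem, $\phi\in C^{2,1}_{loc}$. The Christoffel symbols vanish at
$y=0$, so the second fundamental form at $\xi$ is that of a Euclidean sphere or
hyperplane. Thus it equals $\lambda h$ for a locally Lipschitz function $\lambda$.

The Codazzi equation holds almost everywhere, and gives
$$
(n-2)\,d\lambda=\pm Ric_{g_0}(\nu,\cdot)
$$
on tangent vectors. If $\phi\in C^l$ with $l\geq2$, then $\lambda\in C^l$ by this
equation. Since $D^2\phi$ is a smooth function of $(x',\phi,D\phi,\lambda)$, we
get $\phi\in C^{l+1}$. Hence $\phi$ is smooth.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[\bf Proof of Theorem \ref{boundary}]
The disjoint open sets $V\cup\Gamma_V$ cover the closed set $\Gamma$. By Lemma
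\ref{alternative} and Proposition \ref{smooth}, each $\Gamma_V$ is either an
interior point of $\hat X$ or a smooth totally umbilic part of its boundary. This
proves all assertions but the last.

Suppose $\partial\hat X\neq\emptyset$, and let $z_k\in X$ tend to a point of it.
The model is a half-space. By Lemma \ref{approx}, after a rotation and along a
subsequence, $\rho_{z_k}\to\frac12(1+x_n)$ in $W^{2,q}(B_{1/2})$. We may assume
that the derivatives up to order two converge almost everywhere. In these
coordinates the right-hand side of \eqref{R} then tends to $-n(n-1)(1+x_n)^{-2}$
almost everywhere. By scale invariance and Fatou's lemma,
$$
\liminf_{k\to\infty}\int_{\{\de\leq2\de(z_k)\}}(R_g^-)^pdV_g>0 .
$$
So $R_g^-\notin L^p(X,g)$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{domain}]
Let $g$ be given, and assume $\Omega\neq M$. Apply Theorem \ref{boundary} to the
inclusion. Here $\de$ is the distance in $M$ to $M\setminus\Omega$, so
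$\{\de\geq t_0/2\}$ is compact. By Lemma \ref{flow}, every point is within $t_0$
of this set. Thus $\hat X$ is a bounded, complete, locally compact length space,
and so it is compact. If $R_g^-\in L^p$, then $\hat X$ is a closed manifold and
$\Phi(\hat X)=M$. So $M\setminus\Omega$ is finite.

Conversely, let $(\hat X,h)$ be compact with totally umbilic boundary. Let $s$ be
the distance to the boundary, so that $\nabla^2s=\lambda h$ on $T\partial\hat X$.
Extend $\lambda$ smoothly. Choose a function $\rho$ equal to
$s+\frac12\lambda s^2$ near the boundary, equal to $d(\cdot,\xi)^2$ near each
removed point $\xi$, and smooth and positive elsewhere. Then
$|\mathring\nabla^2\rho|\leq C\rho$. By \eqref{E}, the complete metric
$\rho^{-2}h$ has finite energy.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Apply Theorem \ref{boundary} with $M=\Sn$. Each component of $\partial\hat X$ is
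complete and totally umbilic, so $\Phi$ maps it onto a round hypersphere as a
covering. Since $n-1\geq2$, this covering is a diffeomorphism. Attach along each
component the closed round ball which lies on the other side of the hypersphere.
We obtain a Riemannian manifold $\tilde X$ without boundary and a local isometry
$\tilde X\to\Sn$.

The manifold $\tilde X$ is complete. Indeed, take a path of finite length in
$\tilde X$, defined on $[0,1)$. If it eventually stays in one attached ball, it
converges. Otherwise, replace each excursion into an attached ball by a shortest
arc on the boundary of that ball. This multiplies the length by at most
$\frac\pi2$. The new path converges in $\hat X$, and then so does the old one in
$\tilde X$.

Hence $\tilde X\to\Sn$ is a covering, and therefore a diffeomorphism. In
particular, $\Phi$ is injective and the attached closed balls are disjoint. The
set $\hat X$ is closed in $\Sn$, so it is compact. It therefore has finitely many
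boundary components and finitely many removed points. The converse is contained in
Corollary \ref{domain}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{gap}]
By Theorem \ref{main}, the first assertion says that $m\leq1$ when $\cE(g)$ is
small. Suppose that $\cE(g_k)\to0$, and that $X_k\subset\Sn$ has at least two
complementary components. After a M\"obius transformation, the diameter of
$\Sn\setminus X_k$ tends to $0$. Let $2t_k$ be the least distance between two
components, and let $z_k$ be the midpoint of a geodesic which realizes it. By the
triangle inequality $\de(z_k)=t_k\to0$, and $z_k$ has two opposite feet in
different components. By Theorem \ref{limit}, the model is $B_1$.

For large $k$, each point of $\psi_k(\partial B_{9/10})$ is then within $t_k/5$ of
$\Sn\setminus X_k$. The components are at least $2t_k$ apart, so the nearest one
is locally constant on this connected set. But the set meets the geodesics to both
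feet. This is a contradiction.

Now let $R_g$ be constant. If $X$ is conformal to $\Sn$, then $g$ is round by
Obata's theorem \cite{O}. Suppose that $g=u^{4/(n-2)}g_{euc}$ on $\R^n$. If
$R_g>0$, then by \cite{CGS} $g$ is a round metric on a punctured sphere, which is
not complete. If $R_g<0$, comparison with the hyperbolic metrics of large balls
gives $u=0$. So $R_g=0$, and the positive harmonic function $u$ is constant.

Finally, let $X$ be a ball. By the last assertion of Theorem \ref{boundary},
$R_g<0$, and we may assume $R_g=-n(n-1)$. Write $g=u^{4/(n-2)}g_{\mathbb H}$, so
that
\begin{equation}\label{yamabe}
u^{-1}\Delta_{\mathbb H}u=\tfrac{n(n-2)}4\big(u^{\frac4{n-2}}-1\big).
\end{equation}
Comparison with the hyperbolic metrics of smaller balls gives $u\leq1$. Let $z_k$
tend to the boundary, and use the coordinates at $(z_k,\de(z_k))$. By the Harnack
inequality and the Schauder estimates, a subsequence of $u/u(z_k)$ converges in
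$C^2(B_{1/4})$ to a positive function. The normalized functions $\rho_{z_k}$ of
$g$ and of $g_{\mathbb H}$ have the same limit $\frac12(1+x_n)$, so this function
is constant. By \eqref{yamabe}, $u(z_k)\to1$. Thus $u\to1$ at the boundary, and
the maximum principle gives $u\equiv1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CGS} L. Caffarelli, B. Gidas and J. Spruck, \emph{Asymptotic symmetry and
local behavior of semilinear elliptic equations with critical Sobolev growth},
Comm. Pure Appl. Math. 42 (1989), 271--297.

\bibitem{CH} G. Carron and M. Herzlich, \emph{The Huber theorem for non-compact
conformally flat manifolds}, Comment. Math. Helv. 77 (2002), 192--220.

\bibitem{CH2} G. Carron and M. Herzlich, \emph{Conformally flat manifolds with
nonnegative Ricci curvature}, Compos. Math. 142 (2006), 798--810.

\bibitem{CQY} S.-Y. A. Chang, J. Qing and P. Yang, \emph{Compactification of a
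class of conformally flat 4-manifold}, Invent. Math. 142 (2000), 65--93.

\bibitem{CL} B. Chen and Y. Li, \emph{Huber's theorem for manifolds with
$L^{n/2}$ integrable Ricci curvatures}, Trans. Amer. Math. Soc. 375 (2022),
5907--5922.

\bibitem{FP} H.-P. Fu and J.-K. Peng, \emph{Conformally flat Riemannian manifolds
with finite $L^p$-norm curvature}, Ann. Mat. Pura Appl. 196 (2017), no. 5.

\bibitem{FX} H.-P. Fu and L.-Q. Xiao, \emph{Some $L^p$ rigidity results for
complete manifolds with harmonic curvature}, arXiv:1511.07094.

\bibitem{Go} A. R. Gover, \emph{Almost Einstein and Poincar\'e--Einstein manifolds
in Riemannian signature}, J. Geom. Phys. 60 (2010), 182--204.

\bibitem{GS} K. Grove and K. Shiohama, \emph{A generalized sphere theorem}, Ann.
of Math. 106 (1977), 201--211.

\bibitem{He} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc.
Amer. Math. Soc. 36 (1972), 505--510.

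\bibitem{Hu} A. Huber, \emph{On subharmonic functions and differential geometry in
the large}, Comment. Math. Helv. 32 (1957), 13--72.

\bibitem{J} P. W. Jones, \emph{Rectifiable sets and the traveling salesman
problem}, Invent. Math. 102 (1990), 1--15.

\bibitem{K} N. H. Kuiper, \emph{On conformally-flat spaces in the large}, Ann. of
Math. 50 (1949), 916--924.

\bibitem{LW} Y. Li and Z. Wang, \emph{Manifolds for which Huber's theorem holds},
Calc. Var. Partial Differential Equations 63 (2024), Article 86.

\bibitem{MQ} S. Ma and J. Qing, \emph{On Huber-type theorems in general
dimensions}, Adv. Math. 395 (2022), 108145.

\bibitem{N} J. Ne\v{c}as, \emph{Sur les normes \'equivalentes dans
$W_p^{(k)}(\Omega)$ et sur la coercivit\'e des formes formellement positives}, in:
\'Equations aux d\'eriv\'ees partielles, Presses Univ. Montr\'eal, 1966, 102--128.

\bibitem{O} M. Obata, \emph{The conjectures on conformal transformations of
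Riemannian manifolds}, J. Differential Geom. 6 (1971), 247--258.

\bibitem{PRS} S. Pigola, M. Rigoli and A. G. Setti, \emph{Some characterizations
of space-forms}, Trans. Amer. Math. Soc. 359 (2007), 1817--1828.

\bibitem{SY} R. Schoen and S.-T. Yau, \emph{Conformally flat manifolds, Kleinian
groups and scalar curvature}, Invent. Math. 92 (1988), 47--71.

\bibitem{T} L. Tang, \emph{Critical curvature integrability and the
Gauss--Bonnet--Chern formula for complete conformal metrics}, arXiv:2612.46001.

\bibitem{XZ} H.-W. Xu and E.-T. Zhao, \emph{$L^p$ Ricci curvature pinching
theorems for conformally flat Riemannian manifolds}, Pacific J. Math. 245 (2010),
381--396.

\bibitem{Z} S. Zhu, \emph{The classification of complete locally conformally flat
manifolds of nonnegative Ricci curvature}, Pacific J. Math. 163 (1994), 189--199.

\end{thebibliography}

\end{document}
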